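\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[A short proof of the two-table theorem]{A short proof of the
two-table theorem for the disordered Chinese restaurant process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the disordered Chinese restaurant process, a table attracts customers
in proportion to its size multiplied by a random weight. Bj\"ornberg,
Mailler, M\"orters and Ueltschi proved, under extreme value assumptions
on the weights, that the two largest tables almost surely seat all but a
vanishing proportion of the customers, and that the largest table alone
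does so in probability. We give a short proof of both results, based on
convexity and one first moment estimate. It requires only that the weight
distribution has no atom at its essential supremum. This condition is
also necessary.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that buyers favour products which are both good and already
popular, and that better products keep being launched. One expects such a
market to be ruled by a single product, except while the lead is passing
to a successor. Bj\"ornberg, Mailler, M\"orters and Ueltschi~\cite{BMMU}
made this precise for a version of the Chinese restaurant process of
Dubins and Pitman~\cite{Pit06} in which the tables carry i.i.d.\ weights.
They showed that the proportion of customers
\begin{itemize}
\item at the largest table tends to one \emph{in probability};
\item at the two largest tables tends to one \emph{almost surely}.
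\end{itemize}
The second statement is their \emph{two-table theorem}, a counterpart of
the two cities theorem for the parabolic Anderson model~\cite{KLMS}.

The only earlier proof we know is that of~\cite{BMMU}. It estimates the
gap between the largest and third largest tables along a deterministic
sequence of times, applies the Borel--Cantelli lemma, and interpolates
between these times. The estimates are made separately for three classes
of weight distributions: Fr\'echet, Weibull with index $\alpha>1$, and
Gumbel with two additional quantitative conditions. The one-table result
is obtained from a point process limit, by the methods of~\cite{DMM,MMS}.

We count exceptional \emph{tables} instead of exceptional \emph{times}.
Represent a table by the point in the plane whose coordinates are its
inverse weight and its opening time. At each step there is a line such
that no point lies far below it and all large tables lie close to it. If
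three tables are large at once, then the middle one lies close to the
lower boundary of the convex hull of all other points. This last
condition no longer involves the step. For a weight exceeded with
probability $q$, the boundary has height of order at most $1/q$, and
`close' means within about the square root of the height. The expected
number of such tables, over the entire history of the restaurant, is
therefore at most of order $\int_0^1q^{-1/2}\,\dd q<\infty$. This argument
needs no interpolation, no scaling functions and no distinction between
extreme value classes. A small variation gives the one-table result.

Several ingredients come from earlier work. From~\cite{BMMU} we take the
continuous time embedding, a technique due to Athreya and
Karlin~\cite{AK68}, and the comparison of table sizes with exponentials.
Mecke's formula is also used in~\cite{BMMU}, at a fixed time. In the
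parabolic Anderson model, M\"orters, Ortgiese and Sidorova~\cite{MOS11}
describe the limiting leader as the point where a moving cone touches a
Poisson process, much like our line. Counting points by their position
relative to the hull of the remaining points is the idea behind Efron's
identity~\cite{Efr65}. We use no result from these papers.

\subsection{Mathematical definition of the model}

Fix $\theta>0$ and a probability measure $\mu$ on $(0,\infty)$, and let
the weights $(W_i)_{i\ge1}$ be independent with law $\mu$. Write $S_i(n)$
for the number of customers at table $i$ at step $n$, that is, when $n$
customers are present. The first customer sits at table~$1$. Given the
weights and the first $n$ steps, customer $n+1$ joins the occupied table
$i$, or opens the first unoccupied table, with respective probabilities
\[
\frac{W_iS_i(n)}{\theta+\sum_jW_jS_j(n)}
\qquad\text{and}\qquad
\frac{\theta}{\theta+\sum_jW_jS_j(n)}.
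\]
Let $S^{(1)}(n)\ge S^{(2)}(n)\ge\cdots$ be the ranked table sizes.

\subsection{Main results}

Let $M\in(0,\infty]$ be the essential supremum of $\mu$. Our only
assumption is
\begin{equation}\label{eq:H}
M=\infty\qquad\text{or}\qquad\mu(\{M\})=0.
\end{equation}

\begin{theorem}[One table]\label{thm:one}
Under \eqref{eq:H}, $S^{(1)}(n)/n\to1$ in probability as $n\to\infty$.
\end{theorem}

\begin{theorem}[Two tables]\label{thm:two}
Under \eqref{eq:H},
\[
\frac{S^{(1)}(n)+S^{(2)}(n)}{n}\to1
\qquad\text{almost surely as }n\to\infty.
\]
\end{theorem}

In~\cite{BMMU} the law $\mu$ is absolutely continuous, so \eqref{eq:H}
holds. Our theorems thus contain Theorems~1.2 and~1.3 of that paper
(numbered as in the arXiv version). Section~\ref{sec:CT} prepares the two
proofs, which are given in Sections~\ref{sec:one} and~\ref{sec:two} and
do not depend on each other. In Section~\ref{sec:further} we show that
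both theorems fail without~\eqref{eq:H}.

\section{The process in continuous time}\label{sec:CT}

\subsection{Notation and setting}

Let $\tau_1=0$, and let $\tau_2<\tau_3<\cdots$ be the points of a Poisson
process of rate $\theta$ on $(0,\infty)$. Let $Y_1,Y_2,\dots$ be standard
Yule processes: each starts at $1$ and jumps from $k$ to $k+1$ at
rate~$k$. Take all these processes independent of each other and of the
weights. Table $i$ opens at time $\tau_i$ and has size
$Y_i(W_i(t-\tau_i))$ at time $t\ge\tau_i$.

The total number of customers is finite at all times, so the arrival time
$T_n$ of the $n$th customer tends to infinity. A table of size $k$ and
weight $w$ gains a customer at rate $kw$, and new tables open at
rate~$\theta$. Hence the table sizes at the times $T_n$ form the process
defined above, and we denote them by $S_i(n)$.

Put $R_i=\sup_{t\ge0}|\log Y_i(t)-t|$. By this definition,
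\begin{equation}\label{eq:size}
\big|\log S_i(n)-W_i(T_n-\tau_i)\big|\le R_i
\qquad\text{whenever }\tau_i\le T_n.
\end{equation}
The $R_i$ are i.i.d., and $\EE[R_1^2]<\infty$ by Doob's inequality, see
Appendix~\ref{app:yule}. So $\sum_i\PP(R_i>\varepsilon\sqrt i)<\infty$
for every $\varepsilon>0$. By the Borel--Cantelli lemma and the law of
large numbers, almost surely all $R_i$ are finite and
\begin{equation}\label{eq:R}
\tau_i\sim i/\theta,\qquad R_i+2\log i=o(\sqrt{\tau_i})
\qquad\text{as }i\to\infty.
\end{equation}

We represent table $i$ by the point $P_i=(V_i,\tau_i)$, where
$V_i=1/W_i$, and step $n$ by the line
\[
L_n(v)=T_n-v\log n.
\]
Distances from this line are controlled by the functions
\[
g_+(s)=s+\sqrt s,\qquad g_-(s)=s-\sqrt s\qquad(s\ge0).
\]
Note that $g_+$ is concave and $g_-$ is convex.

\subsection{Large tables lie close to the line}

Call table $i$ \emph{large} at step $n$ if $S_i(n)\ge n/i^2$.

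\begin{proposition}\label{prop:line}
Under \eqref{eq:H}, the following hold almost surely.
\begin{itemize}
\item[(i)] For each $w\in(0,M)$, from some step on every large table has
weight greater than~$w$. Each fixed table $i$ satisfies $S_i(n)=o(n)$, and
so is large only finitely often.
\item[(ii)] The tables that are not large at step $n$ seat $o(n)$
customers in total.
\item[(iii)] For all sufficiently large $n$,
\begin{align}
g_+(\tau_i)&\ge L_n(V_i)\quad\text{for every }i\ge1,\label{eq:above}\\
g_-(\tau_i)&\le L_n(V_i)\quad\text{for every $i$ that is large at step }n.
\label{eq:below}
\end{align}
\end{itemize}
\end{proposition}

\begin{proof}
We work on the almost sure event that \eqref{eq:R} holds, all $R_i$ are
finite, and $W_i<M=\sup_jW_j$ for all $i$.

(i) Choose $k$ with $W_k>w$. For $n$ sufficiently large, \eqref{eq:size}
gives $\log n\ge W_k(T_n-\tau_k)-R_k$, and therefore
\begin{equation}\label{eq:growth}
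\e^{wT_n}=o(n).
\end{equation}
If $W_i\le w$, then \eqref{eq:size} also gives
$i^2S_i(n)\le\e^{wT_n}\cdot i^2\e^{R_i-w\tau_i}$. The last factor is
bounded in $i$, by~\eqref{eq:R}. Thus $i^2S_i(n)/n\to0$ uniformly over
all $i$ with $W_i\le w$. This proves the first claim, and the choice
$w=W_i$ proves the second.

(ii) If table $i$ is not large, then $S_i(n)/n\le i^{-2}$. Now use (i) and
dominated convergence.

(iii) Let $I$ consist of the index $1$ and all $i$ with
$R_i+2\log i>W_1\sqrt{\tau_i}$. This set is finite by~\eqref{eq:R}, so
$w=\max_{i\in I}W_i<M$. By (i) and~\eqref{eq:growth}, for all sufficiently
large $n$ we have $\e^{wT_n}\le n$, and every large table has weight
greater than $w$.

If $W_i\le w$, then table $i$ is not large and $L_n(V_i)\le0$. If
$\tau_i>T_n$, then table $i$ is not large and $L_n(V_i)<\tau_i$. In both
cases \eqref{eq:above} is immediate. Any other table has
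$V_i(R_i+2\log i)\le\sqrt{\tau_i}$, and \eqref{eq:size} divided by $W_i$
reads
\[
\big|\tau_i-\big(T_n-V_i\log S_i(n)\big)\big|\le V_iR_i.
\]
Inserting $S_i(n)\le n$ gives \eqref{eq:above}, and inserting
$S_i(n)\ge n/i^2$ gives \eqref{eq:below}.
\end{proof}

By (ii), it remains to bound the \emph{number} of large tables.

\subsection{Critical tables are rare}

Let $F(v)=\PP(V_1\le v)$. The set $\Pi=\{P_i:i\ge2\}$ is a Poisson
process on $(0,\infty)^2$ with intensity
$\lambda=\dd F(v)\otimes\theta\,\dd s$. Mecke's formula
\cite[Theorem~4.1]{LP} states that, for measurable $f\ge0$,
\[
\EE\sum_{x\in\Pi}f(x,\Pi\setminus\{x\})=\int\EE f(x,\Pi)\,\lambda(\dd x).
\]

Let $\phi(v,\pi)\in[0,\infty]$ be a measurable function of $v>0$ and a
countable point configuration $\pi$, such that
\begin{equation}\label{eq:sigma}
\phi(v,\pi)\le\sigma(v,\pi):=\inf\{s:(u,s)\in\pi,\ u\le v\}.
\end{equation}
Write $\Pi_i=\Pi\setminus\{P_i\}$, and call table $i\ge2$
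\emph{$\phi$-critical} if
\[
\big|\sqrt{\tau_i}-\sqrt{\phi(V_i,\Pi_i)}\big|\le1.
\]
The next lemma is the key estimate.

\begin{lemma}\label{lem:critical}
Let $v_0\in(0,\infty]$ and $q=F(v_0)$. The expected number of
$\phi$-critical tables $i$ with $V_i\le v_0$ is at most
$\theta q+8\sqrt{\theta q}$.
\end{lemma}

\begin{proof}
For $a\ge0$, the interval $\{s\ge0:|\sqrt s-a|\le1\}$ has length at most
$1+4a$. The variable $\sigma(v,\Pi)$ is exponential with rate
$\theta F(v)$, so $\EE\sqrt{\sigma(v,\Pi)}\le(\theta F(v))^{-1/2}$ by
Jensen's inequality. By Mecke's formula and \eqref{eq:sigma}, the
expected number in question is at most
\[
\theta\int_{v\le v_0}\Big(1+4\,\EE\sqrt{\sigma(v,\Pi)}\Big)\,\dd F(v)
\le\theta q+4\sqrt\theta\int_{v\le v_0}\frac{\dd F(v)}{\sqrt{F(v)}}.
\]
Substitute $v=Q(x)$, where $Q$ is the quantile function of $F$. Since
$F(Q(x))\ge x$, and $Q(x)\le v_0$ exactly when $x\le q$, the last integral
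is at most $\int_0^qx^{-1/2}\,\dd x=2\sqrt q$.
\end{proof}

We recognise critical tables by the following observation.

\begin{lemma}\label{lem:sandwich}
Let $\tau\ge0$, $\ell\in\mathbb R$ and $H\subseteq[0,\infty)$. Suppose that
\begin{itemize}
\item[(a)] $g_-(\tau)\le\ell\le g_+(\tau)$;
\item[(b)] $g_+(s)\ge\ell$ for every $s\in H$;
\item[(c)] $g_-(s)\le\ell$ for some $s\in H$.
\end{itemize}
Then $|\sqrt\tau-\sqrt{\inf H}|\le1$.
\end{lemma}

\begin{proof}
The inequality $g_-(x)\le g_+(y)$ says $x-y\le\sqrt x+\sqrt y$, and so
implies $\sqrt x\le\sqrt y+1$. Hence (a) and (b) give
$\sqrt\tau\le\sqrt{\inf H}+1$, while (a) and (c) give
$\sqrt{\inf H}\le\sqrt\tau+1$.
\end{proof}

\section{One-table result: Proof of Theorem~\ref{thm:one}}\label{sec:one}

For each $n$, the function
\[
\psi_n(v,\pi)=\inf\{s+(u-v)_+\log n:(u,s)\in\pi\}
\]
satisfies \eqref{eq:sigma}. Fix $w\in(0,M)$. Let $G_n$ be the event that,
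at step $n$, the inequalities \eqref{eq:above} and \eqref{eq:below} hold
and every large table has index at least $2$ and weight greater than~$w$.
By Proposition~\ref{prop:line}, $\PP(G_n)\to1$.

Suppose that $G_n$ occurs and that two distinct tables $b,c$ are large,
with $V_b\le V_c$. We apply Lemma~\ref{lem:sandwich} with $\tau=\tau_b$,
$\ell=L_n(V_b)$ and $H=\{s_j:j\ge2,\ j\ne b\}$, where
$s_j=\tau_j+(V_j-V_b)_+\log n$. Condition (a) holds because $b$ is large.
Conditions (b) and (c) follow from \eqref{eq:above} and \eqref{eq:below}:
\begin{align*}
g_+(s_j)&\ge g_+(\tau_j)+(V_j-V_b)\log n\ge L_n(V_j)+(V_j-V_b)\log n=\ell,\\
g_-(s_c)&\le g_-(\tau_c)+(V_c-V_b)\log n\le L_n(V_c)+(V_c-V_b)\log n=\ell.
\end{align*}
So $b$ is $\psi_n$-critical, and $V_b\le1/w$. With $q=\mu([w,\infty))$,
Lemma~\ref{lem:critical} yields
\[
\limsup_{n\to\infty}\PP(\text{at least two tables are large at step }n)
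\le\theta q+8\sqrt{\theta q}.
\]
By \eqref{eq:H}, $q\to0$ as $w\uparrow M$. Hence at most one table is
large with probability tending to one, and
Proposition~\ref{prop:line}(ii) completes the proof.\qed

\section{Two-table theorem: Proof of Theorem~\ref{thm:two}}\label{sec:two}

Here we use a single function $\phi$ for all steps. Let $H(v,\pi)$ be the
set of all $s$ such that some point $(u,s)$ with $u\le v$ lies on a
segment with endpoints in $\pi$. We allow the endpoints to coincide. Put
\[
\phi(v,\pi)=\inf H(v,\pi).
\]
This is a countable infimum over pairs of endpoints, hence measurable,
and it satisfies~\eqref{eq:sigma}. By Lemma~\ref{lem:critical} with
$v_0=\infty$, almost surely only finitely many tables are
$\phi$-critical. By Proposition~\ref{prop:line} it follows that almost
surely, for all sufficiently large $n$, the inequalities \eqref{eq:above}
and \eqref{eq:below} hold and neither table $1$ nor any $\phi$-critical
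table is large.

Suppose that at such a step three distinct tables $a,b,c$ are large, with
$V_a\le V_b\le V_c$. We apply Lemma~\ref{lem:sandwich} with
$\tau=\tau_b$, $\ell=L_n(V_b)$ and $H=H(V_b,\Pi_b)$. Condition (a) holds
because $b$ is large. For the other two conditions, note that the sets
\[
C_+=\{(u,s):g_+(s)\ge L_n(u)\},\qquad C_-=\{(u,s):g_-(s)\le L_n(u)\}
\]
are convex, because $g_+$ is concave, $g_-$ is convex and $L_n$ is affine.

By \eqref{eq:above}, $C_+$ contains every $P_i$, and hence every segment
between two such points. So for each $s\in H$ there is $u\le V_b$ with
$g_+(s)\ge L_n(u)\ge\ell$. This is~(b).

By \eqref{eq:below}, $C_-$ contains $P_a$ and $P_c$, and hence the segment
joining them. This segment contains a point $(V_b,s)$, for which
$g_-(s)\le\ell$. Since $P_a,P_c\in\Pi_b$, we have $s\in H$. This is~(c).

Thus the large table $b$ is $\phi$-critical, a contradiction. Almost
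surely, therefore, at most two tables are large from some step on. By
Proposition~\ref{prop:line}(ii) they seat $n-o(n)$ customers.\qed

\section{Further discussion}\label{sec:further}

\subsection*{The assumption is necessary}
Suppose that $M<\infty$ and $\mu(\{M\})>0$. The estimates \eqref{eq:size}
and \eqref{eq:R} remain valid, and give $n\le K\e^{MT_n}$ with
$K=\sum_i\e^{R_i-M\tau_i}<\infty$. They also show that each of the
infinitely many tables $i$ of weight $M$ satisfies
\[
\liminf_{n\to\infty}\frac{S_i(n)}n\ge K^{-1}\e^{-M\tau_i-R_i}>0.
\]
So the conclusions of both theorems fail.

\subsection*{Two tables are needed}
Under \eqref{eq:H}, Theorem~\ref{thm:two} gives
$\liminf S^{(1)}(n)/n\ge1/2$ almost surely. As every fixed table has size
$o(n)$, no table leads forever. Customers arrive one at a time, so there
are infinitely many ties for the lead. Hence $\liminf S^{(1)}(n)/n=1/2$
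almost surely. In particular, as observed in~\cite{BMMU}, the convergence
in Theorem~\ref{thm:one} is not almost sure.

\subsection*{Finer results}
Under their extreme value assumptions, the authors of~\cite{BMMU} also
find a joint scaling limit for the opening times, weights and sizes of the
largest tables. Our argument bypasses that limit theorem and does not
reprove it.

\appendix

\section{A second moment bound for the Yule process}\label{app:yule}

\begin{lemma}
If $Y$ is a standard Yule process, then $R=\sup_{t\ge0}|\log Y(t)-t|$
satisfies $\EE[R^2]<\infty$.
\end{lemma}

\begin{proof}
We have $Y(t)=k$ for $J_{k-1}\le t<J_k$, where $J_k=\sum_{m=1}^kE_m/m$
and the $E_m$ are independent standard exponentials. Let
$D=\sup_{k\ge0}|J_k-\EE J_k|$. Doob's inequality for the martingale
$(J_k-\EE J_k)_{k\ge0}$ gives $\EE[D^2]\le4\sum_{m\ge1}m^{-2}<\infty$.
Since $\log k\le\EE J_{k-1}\le\EE J_k\le1+\log k$, we have
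$|t-\log k|\le1+D$ whenever $Y(t)=k$. Thus $R\le1+D$.
\end{proof}

\begin{thebibliography}{BMMU24}

\bibitem[AK68]{AK68}
K.~B. Athreya and S.~Karlin.
Embedding of urn schemes into continuous time Markov branching processes
and related limit theorems.
\emph{Ann. Math. Statist.} 39 (1968), 1801--1817.

\bibitem[BMMU24]{BMMU}
J.~E. Bj\"ornberg, C.~Mailler, P.~M\"orters and D.~Ueltschi.
A two-table theorem for a disordered Chinese restaurant process.
\emph{Ann. Appl. Probab.} 34 (2024), 5809--5841. arXiv:2303.12623.

\bibitem[DMM17]{DMM}
S.~Dereich, C.~Mailler and P.~M\"orters.
Nonextensive condensation in reinforced branching processes.
\emph{Ann. Appl. Probab.} 27 (2017), 2539--2568.

\bibitem[Efr65]{Efr65}
B.~Efron.
The convex hull of a random set of points.
\emph{Biometrika} 52 (1965), 331--343.

\bibitem[KLMS09]{KLMS}
W.~K\"onig, H.~Lacoin, P.~M\"orters and N.~Sidorova.
A two cities theorem for the parabolic Anderson model.
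\emph{Ann. Probab.} 37 (2009), 347--392.

\bibitem[LP17]{LP}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem[MMS21]{MMS}
C.~Mailler, P.~M\"orters and A.~Senkevich.
Competing growth processes with random growth rates and random birth times.
\emph{Stochastic Process. Appl.} 135 (2021), 183--226. arXiv:1909.07690.

\bibitem[MOS11]{MOS11}
P.~M\"orters, M.~Ortgiese and N.~Sidorova.
Ageing in the parabolic Anderson model.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 969--1000.
arXiv:0910.5613.

\bibitem[Pit06]{Pit06}
J.~Pitman.
\emph{Combinatorial Stochastic Processes}.
Lecture Notes in Mathematics 1875, Springer, 2006.

\end{thebibliography}

\end{document}
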